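\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\title{The excellence of Berkovich spaces follows from\\ a factorization of Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcounter{cpt}[section]
\newcounter{cptbis}[cpt]
\renewcommand{\thecpt}{\thesection.\arabic{cpt}}
\renewcommand{\thecptbis}{\thecpt.\arabic{cptbis}}
\newcommand{\para}[1]{\par\medskip\refstepcounter{cpt}\label{#1}\noindent\textbf{(\thecpt)}\hspace{.1cm}}
\newcommand{\subpara}[1]{\par\medskip\refstepcounter{cptbis}\label{#1}\noindent\textbf{(\thecptbis)}\hspace{.1cm}}
\newcommand{\pf}{\par\medskip\emph{Proof.} }
\newcommand{\A}{\mathscr A}
\newcommand{\B}{\mathscr B}
\newcommand{\CC}{\mathscr C}
\newcommand{\M}{\mathscr M}
\newcommand{\N}{\mathscr N}
\newcommand{\OO}{\mathscr O}
\newcommand{\DD}{\mathbb D}
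\newcommand{\gp}{\mathfrak p}
\newcommand{\gq}{\mathfrak q}
\newcommand{\bb}{\mathbf b}
\newcommand{\br}{\mathbf r}
\newcommand{\bt}{\mathbf t}
\newcommand{\bT}{\mathbf T}
\newcommand{\bU}{\mathbf U}
\newcommand{\hotimes}{\mathbin{\widehat{\otimes}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\maketitle

\noindent\textbf{Abstract.} {\small We give a short proof of Ducros's theorem that affinoid algebras in the sense of Berkovich, and the local rings of their spectra, are excellent. The ground field is arbitrary, and Kiehl's theorem on strictly affinoid algebras is not assumed. In characteristic $p$, we write the Frobenius of an integral affinoid algebra as a flat map to a domain, followed by a finite map, followed by a flat map. Generic freeness and Kunz's regularity criterion then control the regular locus and all the formal fibres at once.}

\tableofcontents

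\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

This note concerns the excellence of the global and local rings of Berkovich geometry. We state the theorem, outline its proof, and then compare that proof with the earlier ones.

\medskip
Throughout, $k$ is a field complete for a non-archimedean absolute value, which may be trivial. A $k$-affinoid algebra is a quotient of $k\{\br^{-1}\bT\}$ for an \emph{arbitrary} finite family $\br$ of positive radii.

\subsection*{The theorem and its proof}

\begin{itemize}
\item[$\diamond$] \textbf{Excellence.}

We prove the following theorem of Ducros (th.~\ref{main} below; \cite{duc}, th.~2.6): \emph{if $\A$ is a $k$-affinoid algebra, then $\A$ and all the local rings of $\M(\A)$ are excellent.}

\item[$\diamond$] \textbf{One function for all completions.}

The theorem follows quickly from a single statement (prop.~\ref{key}). If $\A$ is integral, it contains an element $s\neq0$ such that $\widehat{R_\gq}[1/s]$ is regular whenever $R$ is $\A$ or a local ring of $\M(\A)$, and $\gq$ is a prime of $R$. In characteristic zero, $s$ comes from a Jacobian minor.

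\item[$\diamond$] \textbf{The factorization of Frobenius.}

The difficulty lies in characteristic $p$, when $[k:k^p]$ is infinite and Frobenius is not a finite map. We factor it as
\[
\A\xrightarrow{\ \text{flat}\ }\A\hotimes_kE\xrightarrow{\ \text{finite}\ }\B\xrightarrow{\ \text{flat}\ }\B\hotimes_Fk^{1/p}=\A^{1/p}.
\]
Here $F\subset k^{1/p}$ is topologically generated by the $p$-th roots of the coefficients of equations for $\A$, and $\B$ is the resulting model of $\A^{1/p}$ over $F$. The field $E$ is a closed subfield of $F$ such that $[F:E]$ is finite and $\A\hotimes_kE$ \emph{is a domain}. We obtain it from the descending chain condition in an artinian ring (prop.~\ref{integral}).

A finite module over a noetherian domain is generically free, so the middle arrow becomes flat once some $s\neq 0$ is inverted. The factorization passes to analytic local rings, to localizations and to completions. The Frobenius of $\widehat{R_\gq}[1/s]$ is therefore flat, and this ring is regular by Kunz's criterion.
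\end{itemize}

\subsection*{Relation to earlier work}

\begin{itemize}
\item[$\diamond$] \textbf{What was known.}

Kiehl proved that strictly affinoid algebras are excellent (\cite{kie}, th.~3.3). Conrad treated the local rings of their spectra at rigid points (\cite{con}, th.~1.1.3). Ducros obtained the general theorem by extending Kiehl's method. Recent work such as \cite{dgt} still relies on \cite{kie} and \cite{duc}, and we know of no other proof of the general theorem.

\item[$\diamond$] \textbf{What is no longer needed.}

The proof in \cite{duc} uses the following tools, none of which appears here:
\begin{itemize}
\item[$\bullet$] Noether normalization;
\item[$\bullet$] Kiehl's theorem comparing ranks of modules of differentials (\cite{kie}, Satz~2.4), with the computation of an intersection of fraction fields that it requires;
\item[$\bullet$] Kiehl's differential criterion for regularity (\cite{kie}, Satz~2.2);
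\item[$\bullet$] the description of a completed local ring as a limit over a family of subfields, and the passage of regularity to that limit;
\item[$\bullet$] reduction to the strictly affinoid case, with the theory of analytically separable extensions that controls it.
\end{itemize}
Kunz's criterion takes their place, and our two auxiliary fields are chosen once, from the equations of $\A$. Note that the central proposition of \cite{duc} (prop.~2.2) also serves to study general ground field extensions, a question that we leave aside.

\item[$\diamond$] \textbf{What is borrowed.}

The plan of finding one open set that is regular in every completion comes from Kiehl and Ducros, as does the use of subfields of countable type; the latter also appear in \cite{dest}. Lemmas~\ref{taylor} and~\ref{finite} follow arguments of \cite{duc} (lemma~2.1 and 2.3.1). Lemma~\ref{pbasis} is Kiehl's theorem on topological $p$-bases (\cite{kie}, Satz~1.4). All three are proved below, the last one by the familiar device of averaging conjugates (\emph{cf.}~\cite{ax}). The argument in characteristic zero is of a classical kind (\emph{cf.}~\cite{bkkn} and \cite{mat}, \S30), and we claim no originality for it.

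Kunz showed that a noetherian ring with finite Frobenius is excellent (\cite{kun2}, th.~2.5), and lemma~\ref{criterion} adapts that idea. Discarding finitely many elements of a $p$-basis goes back to Nagata (\emph{cf.}~\cite{mat}, \S30). The closest relative of proposition~\ref{integral} is the $\Gamma$-construction of Hochster and Huneke (\cite{hh}, \S6), which preserves integrality in the same way for algebras of finite type over a complete local ring. Our contribution is the factorization displayed above and its use to prove excellence.
\end{itemize}

\setcounter{section}{-1}
\section{Background and notation}

\para{attached} Let $\A$ be a $k$-affinoid algebra and let $X=\M(\A)$. We give $\A$ the quotient norm of a presentation $\A=k\{\br^{-1}\bT\}/(g_1,\ldots,g_e)$. The local ring $\OO_{X,x}$ is the direct limit of the algebras $\A_V$ of the rational domains $V$ that are neighbourhoods of $x$. In particular it depends only on $x$ and on the Banach ring $\A$. We say that a ring is \emph{attached to $\A$} if it is $\A$ itself or one of the $\OO_{X,x}$.

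\para{analytic} We use the following foundational results of Berkovich. They are also the starting point of \cite{duc}, and none of them depends on excellence.

\subpara{noeth} The ring $\A$ is noetherian and its ideals are closed. Every finite $\A$-algebra is canonically a finite Banach $\A$-algebra, and as such is $k$-affinoid (\cite{ber1}, \S2.1).

\subpara{local} The ring $\OO_{X,x}$ is noetherian, local and flat over $\A$. The map $X\to\operatorname{Spec}\A$ sending $x$ to $\{f\mid f(x)=0\}$ is surjective (\cite{ber2}, th.~2.1.4 and prop.~2.6.2).

\subpara{ground} If $L$ is a complete extension of $k$, put $\A_L=\A\hotimes_kL=L\{\br^{-1}\bT\}/(g_1,\ldots,g_e)$ and $X_L=\M(\A_L)$. The map $\A\to\A_L$ is flat, and so is $\OO_{X,x}\to\OO_{X_L,y}$ for every $y$ above $x$ (\cite{ber2}, lemma~2.1.2 and cor.~2.1.3).

\subpara{finloc} If $\B$ is a finite Banach $\A$-algebra and $Y=\M(\B)$, then $\OO_{X,x}\otimes_\A\B=\prod_y\OO_{Y,y}$, where $y$ runs through the finitely many points above $x$ (\cite{ber2}, lemma~2.1.6). In particular, every ring attached to a quotient $\A/I$ is of the form $R/IR$ with $R$ attached to $\A$.

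\subsection*{Regularity and excellence}

\para{algebra} Regular rings are noetherian by convention, and the zero ring is regular. Localizations of regular rings and completions of regular local rings are regular. We also need the facts below.

\subpara{flat} A flat local homomorphism of noetherian local rings is faithfully flat and induces a flat map on completions. If its target is regular, so is its source (\cite{mat}, th.~22.4 and th.~23.7).

\subpara{fincomp} Let $R$ be noetherian, $R'$ a finite $R$-algebra and $\gq$ a prime of $R$. Then $\widehat{R_\gq}\otimes_RR'=\prod\widehat{R'_{\gq'}}$, where $\gq'$ runs through the primes above $\gq$ (\cite{mat}, th.~8.7 and th.~8.15).

\subpara{jacobi} Let $S$ be a regular ring, let $\partial_1,\ldots,\partial_m$ be derivations of $S$, let $f_1,\ldots,f_m\in S$, and put $\Delta=\det(\partial_if_j)$. Then $S[1/\Delta]/(f_1,\ldots,f_m)$ is regular. Indeed, let $\gq$ be a prime containing the $f_j$ but not $\Delta$. The $\partial_i$ induce linear forms on $\gq S_\gq/\gq^2S_\gq$, which show that the $f_j$ are linearly independent in that space.

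\subpara{kunz} \emph{Kunz's criterion.} A noetherian $\mathbb F_p$-algebra is regular if and only if its Frobenius endomorphism $f\mapsto f^p$ is flat (\cite{kun1}, th.~2.1).

\para{defexc} A noetherian ring $R$ is \emph{excellent} (\cite{ega}, def.~7.8.2) if it is universally catenary and if the following hold for every prime $\gp$ and every finite purely inseparable extension $K$ of $\operatorname{Frac}(R/\gp)$:
\begin{itemize}
\item[$i)$] $\widehat{R_\gq}\otimes_RK$ is regular for every prime $\gq\supset\gp$;
\item[$ii)$] some finite $R/\gp$-subalgebra of $K$ with fraction field $K$ is regular on a non-empty open subset of its spectrum.
\end{itemize}
Every quotient of a regular ring is universally catenary (\cite{mat}, th.~17.9).

\subsection*{Three preliminary lemmas}

\para{taylor} \textbf{Lemma.} \emph{Let $\CC=k\{\br^{-1}\bT\}$, let $x$ be a point of $\DD=\M(\CC)$, and let $L=\mathscr H(x)$ be its completed residue field. Taylor expansion in $\bt=\bT-\bT(x)$ defines a flat local homomorphism $\OO_{\DD,x}\to L[[\bt]]$. Every ring attached to $\CC$ is regular.}

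\pf The $L$-rational point $y$ of $\DD_L$ with coordinates $\bT(x)$ lies above $x$. The polydiscs centred at $y$ form a basis of its neighbourhoods. Thus $\OO_{\DD_L,y}$ is the ring of convergent power series in $\bt$, and its completion is $L[[\bt]]$. The first assertion now follows from \ref{ground}. Since $L[[\bt]]$ is regular, so is $\OO_{\DD,x}$ by \ref{flat}. The regularity of $\CC$ follows by \ref{local} and \ref{flat}.~$\Box$

\para{finite} \textbf{Lemma.} \emph{Let $R$ be attached to a $k$-affinoid algebra $\A$, and let $R'$ be a finite $R$-algebra which is a domain. Then $R'$ is attached to an integral $k$-affinoid algebra $\B$ such that $\B\to R'$ is injective.}

\pf If $R=\A$, take $\B=R'$ (\ref{noeth}). Suppose that $R=\OO_{X,x}$. Present the $R$-algebra $R'$ by finitely many generators and relations, including a monic equation for each generator. The coefficients of the relations come from $\A_V$ for some rational neighbourhood $V$ of $x$. They define a finite $\A_V$-algebra $\B_0$ with $R\otimes_{\A_V}\B_0\simeq R'$.

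Let $\B$ be the image of $\B_0$ in $R'$. It is a domain, finite over $\A_V$. The composite $R\otimes_{\A_V}\B_0\to R\otimes_{\A_V}\B\to R'$ is bijective and its first arrow is surjective, so its second arrow is bijective. By \ref{finloc}, $R'$ is a product of local rings of $\M(\B)$. As $R'$ is a domain, there is exactly one factor.~$\Box$

\para{criterion} \textbf{Lemma.} \emph{Let $R\xrightarrow{\alpha}R_1\xrightarrow{\beta}R_2\xrightarrow{\gamma}R$ be homomorphisms of noetherian $\mathbb F_p$-algebras whose composite is the Frobenius of $R$, and let $s\in R$. Assume that $\alpha$ and $\gamma$ are flat, that $\beta$ is finite, and that $\beta$ becomes flat after inverting $\alpha(s)$. Then $\widehat{R_\gq}[1/s]$ is regular for every prime $\gq$ of $R$.}

\pf Put $\gq_2=\gamma^{-1}(\gq)$ and $\gq_1=\beta^{-1}(\gq_2)$, so that $\alpha^{-1}(\gq_1)=\gq$. Localizing at these primes and completing gives maps
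\[
S\longrightarrow S_1\longrightarrow S_2\longrightarrow S,\qquad S=\widehat{R_\gq}.
\]
By continuity, their composite is the Frobenius of $S$. The outer arrows are flat (\ref{flat}). The ring $S_2$ is a direct factor of $S_1\otimes_{R_1}R_2$ (\ref{fincomp}), so the middle arrow becomes flat after inverting $\alpha(s)$. Hence the Frobenius $S[1/s]\to S[1/s^p]=S[1/s]$ is flat, and \ref{kunz} applies.~$\Box$

\section{Inseparable extensions that preserve integrality}

In this section $k$ has characteristic $p>0$. We fix a subfield $F$ of $k^{1/p}$ which is \emph{of countable type}, meaning that it is the closure of a countably generated extension of $k$.

Let $\N$ be the set of finitely supported sequences $\nu=(\nu_1,\nu_2,\ldots)$ with values in $\{0,\ldots,p-1\}$. Let $\N_{\leq m}$ and $\N_{>m}$ be the subsets of sequences supported on the indices $\leq m$ and $>m$ respectively.

\para{pbasis} \textbf{Lemma (Kiehl).} \emph{If $[F:k]$ is infinite, there is a sequence $\bb=(b_1,b_2,\ldots)$ in $F^\times$ whose monomials $\bb^\nu$, for $\nu\in\N$, span a dense $k$-subspace of $F$ and satisfy
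\[
\max_\nu|c_\nu\bb^\nu|\leq 2^{p-1}\Bigl|\sum_\nu c_\nu\bb^\nu\Bigr|
\]
for every finitely supported family $(c_\nu)$ in $k$.}

\pf Choose a tower $k=F_0\subset F_1\subset\cdots$ of extensions of degree $p$ whose union is dense in $F$, and real numbers $\lambda_1,\lambda_2,\ldots>1$ with product $2$. The field $F_{m-1}$ is complete, so any element of $F_m\setminus F_{m-1}$ is at positive distance from it. Subtracting a sufficiently good approximation, we get $b_m\in F_m\setminus F_{m-1}$ such that
\[
|b_m|\leq\lambda_m|b_m-c|\quad\text{for all }c\in F_{m-1}.\tag{$*$}
\]

Fix $m$, and write $b=b_m$ and $\lambda=\lambda_m$. For a polynomial $P=\sum c_iZ^i$ over an algebraic closure of $k$, put $\|P\|=\max|c_ib^i|$. This Gauss norm is multiplicative. We claim that
\[
\|P\|\leq\lambda^{\deg P}|P(b)|\quad\text{for all non-zero }P\in F_{m-1}[Z]\text{ of degree}<p.
\]
Both sides are multiplicative and they agree on constants, so we may take $P$ monic and irreducible, of degree $d$ with $0<d<p$. The $F_{m-1}$-automorphisms of the algebraic closure permute the roots $\beta_1,\ldots,\beta_d$ of $P$ transitively. They are isometries, and they fix $b$ because $b^p\in k$. So the $|b-\beta_j|$ have a common value $\rho$, and $|P(b)|=\rho^d$.

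The mean $c=\frac1d\sum\beta_j$ lies in $F_{m-1}$, and $|b-c|\leq\rho$ since $|d|=1$. By $(*)$ we have $|b|\leq\lambda\rho$, hence also $|\beta_j|\leq\lambda\rho$. Therefore $\|P\|=\prod_j\max(|b|,|\beta_j|)\leq\lambda^d\rho^d$, which proves the claim.

The $\bb^\nu$ with $\nu\in\N_{\leq m}$ form a $k$-basis of $F_m$. By the claim and induction on $m$, they satisfy the required inequality with the constant $(\lambda_1\cdots\lambda_m)^{p-1}\leq2^{p-1}$.~$\Box$

\para{integral} \textbf{Proposition.} \emph{Let $\A$ be an integral $k$-affinoid algebra. There is a closed subfield $E$ of $F$ containing $k$ such that $[F:E]$ is finite and $\A_E$ is a domain.}

\pf If $[F:k]$ is finite, take $E=k$. Otherwise, choose $\bb$ as in lemma~\ref{pbasis}. Let $E_m$ be the closure of $k(b_{m+1},b_{m+2},\ldots)$, and put $\A_m=\A_{E_m}$. We show that $E_m$ has the required properties for large $m$.

\subpara{series} \emph{Series expansions.} By the lemma, $F$ is the completed direct sum of the lines $k\bb^\nu$, up to equivalence of norms. Thus every element of $\A_0=\A_F$ has a unique expansion
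\[
f=\sum_{\nu\in\N}a_\nu\bb^\nu,\qquad a_\nu\in\A,\quad\|a_\nu\|\,|\bb^\nu|\to0,
\]
and the norm of $\A_0$ is equivalent to $\max\|a_\nu\|\,|\bb^\nu|$. The ring $\A_m$ consists of the series indexed by $\N_{>m}$. Grouping terms gives
\[
F=\bigoplus_{\nu\in\N_{\leq m}}E_m\bb^\nu\qquad\text{and}\qquad\A_0=\bigoplus_{\nu\in\N_{\leq m}}\A_m\bb^\nu.
\]
In particular $[F:E_m]=p^m$.

Since $b_i^p\in k$ for all $i$, the map $f\mapsto f^p$ sends $\A_0$ into $\A$. Let $I_m$ be its kernel on $\A_m$. As $\A$ is a domain, $\A_m/I_m$ is a domain and $I_m\cap\A=0$. It remains to show that some $I_m$ is zero.

\subpara{stationary} \emph{The decreasing sequence of ideals $I_m\A_0$ is stationary.} Let $K=\operatorname{Frac}\A$. The ring $\A_0\otimes_\A K$ is noetherian, being a localization of an $F$-affinoid algebra. Each of its elements has its $p$-th power in $K$, and so is invertible or nilpotent. This ring is therefore artinian, and the ideals $I_m(\A_0\otimes_\A K)$ are eventually constant.

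On the other hand, $\A_0/I_m\A_0$ is free over the domain $\A_m/I_m$, which contains $\A$. It is thus torsion-free over $\A$, which means that $I_m\A_0$ is the inverse image of $I_m(\A_0\otimes_\A K)$ in $\A_0$. Hence there is an integer $\ell$ such that $I_m\A_0=I_\ell\A_0$ for all $m\geq\ell$.

\subpara{zero} \emph{The ideal $I_\ell$ is zero.} Let $f=\sum a_\nu\bb^\nu\in I_\ell$, and fix $\nu$. For every $m\geq\ell$ such that $\nu\in\N_{\leq m}$, the element $f$ lies in $I_m\A_0=\bigoplus_{\mu\in\N_{\leq m}}I_m\bb^\mu$. Its coordinate along $\bb^\nu$, namely
\[
f_m=\sum_{\eta\in\N_{>m}}a_{\nu+\eta}\bb^\eta,
\]
therefore satisfies $f_m^p=0$. Now
\[
\|f_m-a_\nu\|\leq|\bb^\nu|^{-1}\max_{\mu\notin\N_{\leq m}}\|a_\mu\|\,|\bb^\mu|,
\]
and the right-hand side tends to $0$ as $m\to\infty$. So $a_\nu^p=\lim f_m^p=0$, and $a_\nu=0$ because $\A$ is a domain. Since $\nu$ was arbitrary, $f=0$.~$\Box$

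\para{whyF} \textbf{Remark.} Lemma~\ref{pbasis} has no analogue for $k^{1/p}$ itself, even with an uncountable family $\bb$. Indeed, for some fields $k$ every continuous linear form $k^{1/p}\to k$ is zero \cite{dm}. This is why the field $F$ enters the proof below.

\section{Excellence of global and local analytic rings}

\subsection*{An open set that is regular in every completion}

\para{key} \textbf{Proposition.} \emph{Let $\A$ be an integral $k$-affinoid algebra. There is a non-zero $s\in\A$ such that $\widehat{R_\gq}[1/s]$ is regular for every ring $R$ attached to $\A$ and every prime $\gq$ of $R$.}

\pf Write $\A=\CC/\gp$, where $\CC=k\{\br^{-1}\bT\}$ and $\bT=(T_1,\ldots,T_n)$. Put $X=\M(\A)$ and $\DD=\M(\CC)$.

\medskip
\noindent\textbf{Suppose first that $k$ has characteristic zero.}

\subpara{minor} \emph{Generic equations.} Put $\partial_i=\partial/\partial T_i$. Among the Jacobian minors of finite families of elements of $\gp$, choose one of maximal size that does not belong to $\gp$; the empty minor $1$ is allowed. After renumbering the variables, it is $\Delta=\det(\partial_if_j)_{1\leq i,j\leq m}$ with $f_1,\ldots,f_m\in\gp$. We show that the $f_j$ generate $\gp\CC_\gp$.

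Choose $x\in\DD$ above $\gp$ (\ref{local}), and put $L=\mathscr H(x)$. By \ref{local} and lemma~\ref{taylor}, Taylor expansion gives a faithfully flat map $\CC_\gp\to L[[\bt]]$, which commutes with the $\partial_i$. For $m<l\leq n$, the Jacobian determinant
\[
\delta_l(g)=\frac{\partial(f_1,\ldots,f_m,g)}{\partial(T_1,\ldots,T_m,T_l)}
\]
defines compatible derivations of $\CC$ and of $L[[\bt]]$. By maximality of $m$, it preserves $\gp$, and hence also $\gp L[[\bt]]$.

Since $f_j(x)=0$ and $\Delta(x)\neq0$, the elements $f_1,\ldots,f_m,t_{m+1},\ldots,t_n$ form a system of coordinates of $L[[\bt]]$. The derivation $\Delta^{-1}\delta_l$ sends $t_l$ to $1$ and kills the other coordinates, so it is the partial derivative with respect to $t_l$ in this system. The image of $\gp L[[\bt]]$ in
\[
L[[\bt]]/(f_1,\ldots,f_m)=L[[t_{m+1},\ldots,t_n]]
\]
is thus a proper ideal stable under all partial derivatives. In characteristic zero, every non-zero power series has an iterated derivative which is a unit, so this ideal is zero. Faithful flatness now gives $\gp\CC_\gp=(f_1,\ldots,f_m)\CC_\gp$.

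\subpara{endzero} \emph{Conclusion.} Choose $u\in\CC\setminus\gp$ with $u\gp\subset(f_1,\ldots,f_m)$, and let $s$ be the image of $u\Delta$ in $\A$. By \ref{finloc}, we have $\widehat{R_\gq}=S/\gp S$, where $S$ is a completed localization of a ring attached to $\CC$. The ring $S$ is regular by lemma~\ref{taylor}. The $\partial_i$ act on $\CC$ and on germs of analytic functions on $\DD$. Like all derivations, they extend to localizations and completions, hence to $S$. So $\widehat{R_\gq}[1/s]=S[1/(u\Delta)]/(f_1,\ldots,f_m)$ is regular by \ref{jacobi}.

\medskip
\noindent\textbf{Suppose now that $k$ has characteristic $p>0$.}

\subpara{root} \emph{Frobenius as a morphism of affinoid spaces.} Let $\A^{1/p}$ be a copy of the ring $\A$, with elements written $f^{1/p}$ and norm $\|f^{1/p}\|=\|f\|^{1/p}$. Let $g_1,\ldots,g_e$ generate $\gp$, and write $g_j=\sum_Jc_{j,J}\bT^J$. With $U_i=T_i^{1/p}$, we have
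\[
\A^{1/p}=k^{1/p}\{\br^{-1/p}\bU\}/(h_1,\ldots,h_e),\qquad h_j=\sum_Jc_{j,J}^{1/p}\,\bU^J.
\]
Raising all seminorms and all radii to the power $1/p$ identifies the points and rational domains of $X$ with those of $\M(\A^{1/p})$, without changing the rings of functions. So $\M(\A^{1/p})$ is identified with $X$ as a locally ringed space.

Consider the bounded homomorphism $\varphi:\A\to\A^{1/p}$, $f\mapsto(f^{1/p})^p$. Under this identification it induces the identity on points. It also induces the $p$-th power map on the algebra $\A_V$ of each rational domain, because fractions of elements of $\A$ are dense in $\A_V$. Thus $\varphi$ induces the Frobenius of every ring attached to $\A$.

\subpara{factor} \emph{The factorization.} Let $F$ be the closure in $k^{1/p}$ of the field generated over $k$ by the countably many elements $c_{j,J}^{1/p}$, and put
\[
\B=F\{\br^{-1/p}\bU\}/(h_1,\ldots,h_e),\qquad\text{so that}\quad\B\hotimes_Fk^{1/p}=\A^{1/p}.
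\]
Let $E\subset F$ be given by proposition~\ref{integral}. The substitution $T_i\mapsto U_i^p$ makes $F\{\br^{-1/p}\bU\}$ a free Banach module of rank $p^n[F:E]$ over $E\{\br^{-1}\bT\}$, and it sends $g_j$ to $h_j^p$. Hence $\B$ is a finite Banach $\A_E$-algebra. The composite
\[
\A\longrightarrow\A_E\longrightarrow\B\longrightarrow\A^{1/p}\tag{$**$}
\]
is a bounded $k$-algebra homomorphism sending $T_i$ to $U_i^p$, so it equals $\varphi$.

Since $\A_E$ is a noetherian domain, it contains an element $v\neq0$ such that $\B[1/v]$ is free over $\A_E[1/v]$. Put $s=v^p$. It is non-zero, and it lies in $\A$ because $E^p\subset k$. The middle arrow of $(**)$ becomes flat after inverting $s$.

\subpara{endp} \emph{Conclusion.} The outer arrows of $(**)$ are ground field extensions, so they are flat (\ref{ground}). Lemma~\ref{criterion} therefore settles the case $R=\A$.

Let $R=\OO_{X,x}$. Regard $x$ as a point of $\M(\A^{1/p})$, and let $y$ and $z$ be its images in $Y=\M(\B)$ and in $X_E$. By \ref{root}, the sequence $(**)$ factors the Frobenius of $R$ as
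\[
\OO_{X,x}\longrightarrow\OO_{X_E,z}\longrightarrow\OO_{Y,y}\longrightarrow\OO_{X,x}.
\]
These rings are noetherian (\ref{local}) and the outer arrows are flat (\ref{ground}). By \ref{finloc}, $\OO_{Y,y}$ is a direct factor of $\OO_{X_E,z}\otimes_{\A_E}\B$. The middle arrow is thus finite, and it becomes flat after inverting $s$. Lemma~\ref{criterion} applies again.~$\Box$

\subsection*{Checking the conditions of excellence}

\para{main} \textbf{Theorem (Ducros).} \emph{For every $k$-affinoid algebra $\A$, the ring $\A$ and all the local rings of $\M(\A)$ are excellent.}

\pf Let $R$ be attached to $\A$. By \ref{finloc} and lemma~\ref{taylor}, it is a quotient of a regular ring, so it is noetherian and universally catenary.

Let $\gp$ be a prime of $R$ and let $K$ be a finite extension of $\operatorname{Frac}(R/\gp)$. Choose finitely many generators of this extension that are integral over $R/\gp$. They generate a finite $R/\gp$-subalgebra $R'$ of $K$ with fraction field $K$. By lemma~\ref{finite} and proposition~\ref{key}, there is a non-zero $s\in R'$ such that $\widehat{R'_{\gq'}}[1/s]$ is regular for every prime $\gq'$ of $R'$.

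Let $\gq\supset\gp$ be a prime of $R$. The ring $\widehat{R_\gq}\otimes_RK$ is a localization of
\[
\widehat{R_\gq}\otimes_RR'[1/s]=\prod_{\gq'\text{ above }\gq}\widehat{R'_{\gq'}}[1/s],
\]
where the equality is \ref{fincomp}. It is therefore regular, which is condition $i)$ of \ref{defexc}.

Finally, if $s\notin\gq'$ then $\widehat{R'_{\gq'}}$ is regular, and so is $R'_{\gq'}$ by \ref{flat}. Thus $\operatorname{Spec}R'[1/s]$ is a non-empty regular open subset of $\operatorname{Spec}R'$, which is condition $ii)$.~$\Box$

\end{document}
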